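\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\vt}{\vartheta}
\newcommand{\HM}{\mathrm{HM}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHproblem}[theorem]{RH problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Asymptotics for Boussinesq's equation]
{A short proof of the long-time asymptotics for Boussinesq's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
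Charlier and Lenells solved the initial value problem for the ill-posed
Boussinesq equation by inverse scattering and, in a series of five papers,
found the long-time behavior of its global solutions. We give a shorter,
self-contained proof of both results. We regard the Riemann--Hilbert problem
as a problem for one scalar function and turn it into a compact
$\db$-equation. One calculation then covers all four oscillatory sectors. At
the wave front, the Hastings--McLeod model suffices on its own, and the error
improves from $O(t^{-5/6})$ to $O(t^{-1}\ln t)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Long waves of small amplitude in a channel are modeled by Boussinesq's
equation \cite{B}
\begin{equation}\label{bsq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}.
\end{equation}
Its high Fourier modes grow exponentially, so the initial value problem is
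ill-posed. Charlier and Lenells nevertheless solved it for generic solitonless
Schwartz data \cite[Theorem 2.8]{CL}. Their paper culminates in asymptotic
formulas for the solutions without unstable modes, valid in five sectors I--V
of the quadrant $x,t\ge0$ \cite[Theorem 2.14]{CL}.

We reprove the asymptotic theorem in all five sectors. Since it rests on the
solution of the initial value problem, we reprove that too. No result of
\cite{CL} or its companion papers is used. Beyond textbook analysis, we need
only the Lax pair and two classical $2\times2$ model problems, which are stated
in Appendix \ref{modelapp}. We do not treat reflection coefficients prescribed
independently of initial data \cite[Theorems 2.6, 2.9, 2.10]{CL}.

\subsection{Background}
The Lax pair is due to Zakharov \cite{Z}. Deift, Tomei, and Trubowitz
\cite{DTT} developed the scattering theory for the equation without the term
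$u_{xx}$, including a vanishing lemma; see also \cite{BDT}. For \eqref{bsq}, the
Riemann--Hilbert (RH) problem has an additional, full $3\times3$ jump on a
circle. In \cite{CL} it is solved in symmetric Sobolev spaces on a
self-intersecting contour. Sector III is treated there by coupling a Painlev\'e
II parametrix to an error function parametrix, a construction used again
recently in \cite{ZGLL}. Sectors I, II, IV, and V are the subjects of the
separate papers \cite{CL1,CL2,CL4,CL5}. These are the only proofs known to us.

\subsection{Description of the proof}
The three components of the unknown in the RH problem are the values of one
scalar function $m(p)$ at the three roots of $p^3-p/4=\lambda$. We work with
this function throughout. There are four simplifications.
\begin{enumerate}[$-$]
\item The vanishing lemma is Cauchy's theorem for
$m(p)\overline{m(\bar p)}\,dp$. No auxiliary weight has to be constructed.
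\item Smooth extension of the triangular factors removes all jumps. Existence
then follows from the Fredholm alternative for a compact operator on continuous
functions.
\item Sectors I, II, IV, and V differ only in the order in which Gaussian
elimination is applied to one matrix. We also recover $u$ without
differentiating, so no error term has to be differentiated.
\item In Sector III, the entries responsible for the error function are always
accompanied by a factor that vanishes at the critical point. They can simply be
estimated.
\end{enumerate}

Several ideas are borrowed. The RH problem is that of \cite{CL}. The
construction of its solution from Jost solutions and the scheme of the vanishing
lemma follow \cite{DTT,BDT,CL}. Scalar nonlocal problems go back to Manakov
\cite{M} and were applied to \eqref{bsq} in \cite{BZ}. The use of scattering
data from both ends of the line is classical \cite{DT}. Our asymptotic analysis
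is the method of Deift and Zhou \cite{DZ} (see also \cite{V}) in the $\db$-form
of \cite{MM,DMM}.

\subsection{Organization of the paper}
Section \ref{mainsec} states the two theorems. Sections
\ref{directsec}--\ref{ivpsec} prove the first, and Sections
\ref{overviewsec}--\ref{oscsec} the second. Appendix \ref{compapp} identifies
our formulas with those of \cite{CL}.

\subsection{Notation}
We write the spectral parameter of \cite{CL} as $k=e^{i\theta}$, with
$\theta\in\C/2\pi\Z$.
\begin{enumerate}[$-$]
\item $h(p)=p^3-p/4$ and $\lambda=\cos(3\theta)/(12\sqrt3)$. The roots of
$h(p)=\lambda$ are $p_j(\theta)=\cos(\theta+2\pi j/3)/\sqrt3$, $j=1,2,3$. Two of
them coincide exactly on $\Q=\frac\pi3\Z$. We set $h_j=h'(p_j)$ and
$H=\diag(h_1,h_2,h_3)$.

\item The maps $\theta\mapsto\theta+2\pi/3$ and $\theta\mapsto-\theta$ permute
the roots. A vector or matrix function is \emph{symmetric} if they permute its
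indices in the same way. A symmetric row vector has the form
$(f(p_1),f(p_2),f(p_3))$, and we identify it with the scalar function $f$.

\item $\Gamma$ is the union of the real axis and the vertical rays
$\re\theta\in\frac\pi6+\frac\pi3\Z$. A component of its complement has
\emph{order} $(\alpha,\beta,\gamma)$ if
$\im p_\alpha>\im p_\beta>\im p_\gamma$ there. Its boundary contains one point
of $\Q$, at which $p_\alpha=p_\gamma$.

\item $\I=(\frac\pi3,\frac{2\pi}3)$, and $\Sigma=\I+i\R$ is a fundamental
domain. On $\I$, the functions $\lambda',h_1,h_2,p_1',p_2'$ are positive and
$h_3,p_3'$ are negative. The four quadrants of $\Sigma$ around $\pi/2$ have
orders $(2,1,3)$ (upper left), $(1,2,3)$ (upper right), $(3,1,2)$ (lower left),
and $(3,2,1)$ (lower right).

\item $\vt_j=p_jx+\sqrt3\,p_j^2t$. For a matrix $A$, the matrix $A^\vt$ has
entries $A_{ij}e^{i(\vt_i-\vt_j)}$. The $E_{ij}$ are the matrix units.

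\item $f^*(\theta)=\overline{f(\bar\theta)}$. On the real axis, $f_+$ and $f_-$
are the limits from above and below. A function is \emph{rapidly decreasing} if
it and its derivatives are $O(e^{-N|\im\theta|})$ for all $N$, and \emph{flat}
on a set if it vanishes there to infinite order.
\end{enumerate}

\section{Main results}\label{mainsec}

\subsection{The direct problem}
Equation \eqref{bsq} follows from the system
\begin{equation}\label{system}
u_t=v_x,\qquad v_t=u_x+(u^2)_x+u_{xxx},
\end{equation}
which is equivalent to $L_t=[\mathcal B,L]$, where $D=-i\partial_x$ and
\[
L=h(D)-\frac{uD+Du}4-\frac v{4\sqrt3},\qquad
\mathcal B=i\sqrt3D^2-\frac{iu}{\sqrt3}.
\]
Let $(u,v)=(u_0,v_0)$ be real Schwartz functions. For
$f=(\psi,\psi_x,\psi_{xx})^T$, the equation $L\psi=\lambda\psi$ reads
$f_x=(A_0+V)f$. Here $A_0$ is the traceless companion matrix with eigenvalues
$ip_j$ and eigenvectors $P_j=(1,ip_j,-p_j^2)^T$. The only nonzero row of $V$ is
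the last, $(-\frac{u_x}4-\frac{iv}{4\sqrt3},-\frac u2,0)$.

Let $P=(P_1,P_2,P_3)$, and let $P_j^A$ be the columns of $P^{-T}$. The Jost
solutions $F_j,G_j$ of this system and $F^A_j,G^A_j$ of its adjoint
$f_x=-(A_0+V)^Tf$ are specified as follows:
\[
\begin{array}{lll}
 & x\to+\infty & x\to-\infty\\[2pt]
\text{where $\im p_j=\max_l\im p_l$:} & F_je^{-ip_jx}\to P_j, & G_j^Ae^{ip_jx}\to P_j^A,\\[2pt]
\text{where $\im p_j=\min_l\im p_l$:} & F_j^Ae^{ip_jx}\to P_j^A, & G_je^{-ip_jx}\to P_j.
\end{array}
\]
Wherever the factors exist, define the $x$-independent quantities
\[
s_{ij}=G_i^A\cdot F_j,\qquad s^A_{ij}=G_i\cdot F_j^A,\qquad
\rho_{ij}=s_{ij}/s_{ii},\qquad\rho^A_{ij}=s^A_{ij}/s^A_{ii},
\]
where the dot product is bilinear. Then $s$ and $s^A$ are the symmetric
scattering matrices of \cite{CL}, and the reflection coefficients used there are
$r_1=\rho_{12}$ and $r_2=\rho^A_{12}$.

\begin{assumption}[Generic solitonless data]\label{generic}
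The function $s_{11}$ has no zeros outside $\Q$, and $h_1s_{11}$ has nonzero
limits at $\theta=0$ and $\theta=\pi$.
\end{assumption}

By symmetry, this is implied by \cite[Assumptions 2.1 and 2.2]{CL}.

\subsection{The inverse problem}
On the boundary of a component of order $(\alpha,\beta,\gamma)$, let
\begin{equation}\label{Tdef}
\T=\begin{cases}
I-\rho_{\alpha\beta}E_{\alpha\beta}+\rho^A_{\gamma\alpha}E_{\alpha\gamma}
+\rho^A_{\gamma\beta}E_{\beta\gamma}&\text{on the real axis},\\
I-\rho_{\alpha\beta}E_{\alpha\beta}&\text{on the ray where }\im p_\alpha=\im p_\beta,\\
I+\rho^A_{\gamma\beta}E_{\beta\gamma}&\text{on the ray where }\im p_\beta=\im p_\gamma.
\end{cases}
\end{equation}
Each arc of $\Gamma$ thus carries two matrices $\T_\pm$, one from each side. Put
$J=\T_-^{-1}\T_+$. Multiplying out shows that, up to the orientation of the
arcs, $J^\vt$ is the jump matrix of \cite{CL}. The following is therefore
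\cite[RH problem 2.4]{CL}.

\begin{RHproblem}\label{RH}
Find a symmetric, locally bounded row vector $n(x,t,\theta)$, holomorphic off
$\Gamma$, such that $n=(1,1,1)+O(e^{-|\im\theta|})$ as $|\im\theta|\to\infty$.
Away from the crossing points of $\Gamma$, it has continuous boundary values
with $n_+=n_-J^\vt$.
\end{RHproblem}

We write $n_j=m(p_j)$ and $m=1+m_1/p+m_2/p^2+\cdots$ as $p\to\infty$.

\subsection{Solution of the initial value problem}
A \emph{Schwartz solution} on $[0,T)$ is a smooth real solution that is bounded
in $\mathcal S(\R)$ for $t$ in compact subsets of $[0,T)$. Let
\[
T=\sup\big\{t\ge0\,\big|\,e^{\frac t2\sinh2b}\rho_{12}(\tfrac\pi2+ib)
\text{ is rapidly decreasing as }b\to+\infty\big\}.
\]

\begin{theorem}[Initial value problem]\label{ivpth}
Let $u_0,u_1\in\mathcal S(\R)$ be real with $\int_\R u_1dx=0$, and let
$v_0=\int_{-\infty}^xu_1dx'$. Suppose that Assumption \ref{generic} holds and
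$T>0$. Then \eqref{bsq} has a unique Schwartz solution on $[0,T)$ with
$(u,u_t)=(u_0,u_1)$ at $t=0$. RH problem \ref{RH} is uniquely solvable for
$(x,t)\in\R\times[0,T)$, and
\begin{equation}\label{recover}
u=-6i\,\partial_xm_1=-12\re\big(m_2-\tfrac12m_1^2\big).
\end{equation}
\end{theorem}

The first formula in \eqref{recover} is the one in \cite{CL}, because
$p_3\sim k/(2\sqrt3)$ as $k\to\infty$.

\subsection{Asymptotics}\label{asympsubsec}
The next condition is \cite[Assumption 2.11]{CL}. It gives $T=\infty$.

\begin{assumption}[No unstable modes]\label{stable}
$\rho_{12}(\frac\pi2+ib)=0$ for $b\ge0$.
\end{assumption}

Let $\zeta=x/t\ge0$ and $c_\pm=(\zeta\pm\sqrt{\zeta^2+8})/4$. The \emph{phase
order} at $\theta\in\I$ is the triple $(\alpha,\beta,\gamma)$ with
$\vt_\alpha'>\vt_\beta'>\vt_\gamma'$, where the prime is $\partial_\theta$. It
is $(2,1,3)$ near $\pi/3$. As $\theta$ increases, it changes at the following
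\emph{critical points} $\theta_0$, where $\vt_i'=\vt_j'$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
&\theta_0&(i,j)&\text{change of order}\\\hline
\zeta>1&\arccos c_-&(1,2)&(2,1,3)\to(1,2,3)\\
\zeta<1&\frac{2\pi}3-\arccos c_+&(3,1)&(2,1,3)\to(2,3,1)\\
\zeta<1&\frac{4\pi}3-\arccos c_-&(3,2)&(2,3,1)\to(3,2,1)
\end{array}
\end{equation}
Let $d=\diag(d_1,d_2,d_3)$ consist of the pivots of $J$ in the phase order:
\[
d_\alpha=J_{\alpha\alpha},\qquad
d_\alpha d_\beta=J_{\alpha\alpha}J_{\beta\beta}-J_{\alpha\beta}J_{\beta\alpha},
\qquad d_1d_2d_3=1.
\]
They are positive by Lemma \ref{poslemma}. Set
\begin{equation}\label{deltadef}
\delta(p)=\exp\bigg(\frac1{2\pi i}\sum_{l=1}^3\int_\I
\frac{p_l'(\theta)\ln d_l(\theta)}{p_l(\theta)-p}\,d\theta\bigg).
\end{equation}
At a critical point, let $B$ be the $2\times2$ submatrix of $J$ with indices
$i,j$. For $(i,j)=(3,1)$, let $B$ instead be the Schur complement of $J_{22}$ in
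$J$. Evaluating at $\theta_0$, define
\begin{gather*}
\kappa=\vt_i''-\vt_j''>0,\qquad
\nu=\frac1{2\pi}\ln\frac{B_{ii}B_{jj}}{\det B},\\
\eta=\lim_{\theta\downarrow\theta_0}\Big(\arg
\frac{\delta(p_i(\theta))}{\delta(p_j(\theta))}-2\nu\ln(\theta-\theta_0)\Big).
\end{gather*}
(The two boundary values of $\delta$ have the same argument.) With
$\Gamma(\cdot)$ denoting Euler's function, let
\begin{equation}\label{wave}
\begin{split}
u_{\theta_0}={}&12(p_i-p_j)\sqrt{\frac{|\nu p_i'p_j'|}\kappa}\\
&\times\cos\Big(\vt_i-\vt_j-\nu\ln\kappa+\eta+\arg B_{ij}
+\arg\Gamma(1+i\nu)+\frac{3\pi}4\Big).
\end{split}
\end{equation}

\begin{theorem}[Asymptotics]\label{asympth}
Suppose that the hypotheses of Theorem \ref{ivpth} and Assumption \ref{stable}
hold, and fix $M>1$ and $N\ge1$. The following formulas hold uniformly as
$x+t\to\infty$.
\begin{enumerate}[$(a)$]
\item Sectors {\upshape I} and {\upshape II}: for $1+1/M\le\zeta<\infty$,
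\[
u=u_{\theta_0}+O\big(x^{-N}+C_N(\zeta)x^{-1}\ln x\big),
\]
where $C_N$ is bounded and decays faster than any power of $\zeta$.
\item Sector {\upshape III}: for $|x-t|\le Mt^{1/3}$ and
$y=(\frac2{3t})^{1/3}(x-t)$,
\[
u=2^{2/3}3^{1/3}\big(u_\HM'(y)-u_\HM(y)^2\big)t^{-2/3}+O(t^{-1}\ln t),
\]
where $u_\HM$ is the Hastings--McLeod solution of $q''=yq+2q^3$, characterized
by $q\sim\mathrm{Ai}$ at $+\infty$.
\item Sectors {\upshape IV} and {\upshape V}: for $0\le\zeta\le1-1/M$,
\[
u=\sum_{\theta_0}u_{\theta_0}+O(t^{-1}\ln t),
\]
where the sum runs over the two critical points.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.14]{CL}; see Appendix \ref{compapp}. The error in
$(b)$ is smaller than the one given there, and $(c)$ includes the directions
$\zeta=0$ and $\zeta=1/\sqrt3$.

\section{The direct problem}\label{directsec}

\subsection{The Jost solutions}
Call a function on a closed set \emph{regular} if it is locally a limit of
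holomorphic functions whose derivatives all converge uniformly on the set. Such
a function is smooth, is holomorphic in the interior, and has a single Taylor
series in $\theta$ at a crossing point.

\begin{lemma}\label{jostlemma}
\begin{enumerate}[$(a)$]
\item $F_j$, $G_j$, $h_jF_j^A$, $h_jG_j^A$, and $h_is_{ij}$ are regular on their
domains, including at $\Q$.
\item $h_js^A_{ij}=h_is_{ij}^*$, and hence $h_j\rho^A_{ij}=h_i\rho_{ij}^*$.
\item As $|\im\theta|\to\infty$, we have
$P^{-1}F_je^{-ip_jx}=e_j+O(e^{-|\im\theta|})$, and similarly for the other Jost
solutions. Moreover $s_{jj}=1+O(e^{-|\im\theta|})$, each derivative of $s_{jj}$
grows at most exponentially, and $s_{ij}$ is rapidly decreasing for $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\phi=F_je^{-ip_jx}$ solves the Volterra equation
\begin{equation}\label{volterra}
\phi(x)=P_j-\int_0^\infty e^{-y(A_0-ip_j)}(V\phi)(x+y)\,dy.
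\end{equation}
The eigenvalues of $-(A_0-ip_j)$ have nonpositive real parts, so the kernel and
its $\theta$-derivatives grow at most polynomially in $y$. Iteration therefore
converges together with all $\theta$-derivatives, with bounds polynomial in $x$,
and continuously in $V\in\mathcal S$. For compactly supported $V$ the solution
is entire in $\theta$. Thus $F_j$ is regular, and so is $G_j$.

Since $u$ and $v$ are real, a solution $f$ at $\bar\lambda$ gives the adjoint
solution $\mathsf C\bar f$ at $\lambda$, where
\[
\mathsf C=\mathsf C^T=\begin{pmatrix}\frac{1+2u}4&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
Comparing limits in $x$, we get $h_jF_j^A=-\mathsf CF_j^*$ and
$h_jG_j^A=-\mathsf CG_j^*$, which yields $(b)$. Letting $x\to-\infty$ in the
definition of $s_{ij}$ gives
\begin{equation}\label{sint}
h_is_{ij}=h_i\delta_{ij}+\int_\R e^{i(p_j-p_i)x}(V\phi)_3\,dx,
\end{equation}
which completes $(a)$.

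For $(c)$, write \eqref{volterra} in the basis $P$. The kernel becomes diagonal
and bounded, and $P^{-1}VP=O(e^{-|\im\theta|})$ in $\mathcal S$. For each $q$,
the equation is thus a contraction in $C^q_b(\R)$ when $|\im\theta|$ is large.
This gives the stated limits and bounds all $x$-derivatives of $P^{-1}\phi$. On
the rays where $s_{ij}$, $i\neq j$, is defined, $p_j-p_i=\pm\cosh\im\theta$.
Integration by parts in \eqref{sint} then gives $s_{ij}=O(e^{-N|\im\theta|})$.
Differentiating \eqref{volterra} and \eqref{sint} in $\theta$ shows that each
derivative of $s$ grows at most exponentially. Interpolation on unit intervals
gives the rapid decrease of the derivatives of $s_{ij}$.
\end{proof}

By Assumption \ref{generic} and symmetry, $h_\alpha s_{\alpha\alpha}$ and
$h_\gamma s^A_{\gamma\gamma}$ have no zeros on the closure of a component of
order $(\alpha,\beta,\gamma)$. At its point of $\Q$, we have $F_\alpha=F_\gamma$,
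$h_\gamma/h_\alpha=-1$, and $h_\gamma/h_\beta=0$. By $(a)$ and $(b)$, the
coefficients in \eqref{Tdef} are therefore regular, and
\begin{equation}\label{atQ}
\rho_{\alpha\gamma}=1,\qquad\rho^A_{\gamma\alpha}=-1,\qquad
\rho^A_{\gamma\beta}=0\qquad\text{on }\Q.
\end{equation}

\subsection{Construction of $n$}
In a component of order $(\alpha,\beta,\gamma)$, let
$\varpi=\det(P_\alpha,P_\beta,P_\gamma)$. Define matrices $\Psi$ and $\Psi^A$ by
their columns:
\begin{align*}
\Psi_\alpha&=F_\alpha,&\Psi_\gamma&=G_\gamma/s^A_{\gamma\gamma},&
\Psi_\beta&=\varpi\,\Psi^A_\gamma\times\Psi^A_\alpha,\\
\Psi^A_\alpha&=G^A_\alpha/s_{\alpha\alpha},&\Psi^A_\gamma&=F^A_\gamma,&
\Psi^A_\beta&=\varpi^{-1}\Psi_\gamma\times\Psi_\alpha.
\end{align*}
The system is traceless, so $\Psi$ solves it and $\Psi^A$ solves its adjoint.

\begin{proposition}\label{directprop}
The vector with components $n_j=\Psi_{1j}e^{-ip_jx}$ solves RH problem \ref{RH}
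at $t=0$.
\end{proposition}
\begin{proof}
Symmetry and holomorphy are clear, and Lemma \ref{jostlemma}$(c)$ gives the
normalization. The columns with indices $\alpha$ and $\gamma$ are continuous up
to the boundary, including $\Q$, and hence so is $\Psi_\beta$. Letting
$x\to\pm\infty$ shows that $F^A_\gamma\cdot F_\alpha=G^A_\alpha\cdot G_\gamma=0$.
It follows that $\Psi^A=\Psi^{-T}$.

Where $\im p_\alpha=\im p_\beta$, uniqueness of the Jost solutions gives
$\varpi F_\gamma^A=F_\alpha\times F_\beta$. Expanding the double cross product,
and arguing in the same way for $\Psi^A$, we get
\begin{align*}
\Psi_\beta&=F_\beta-\rho_{\alpha\beta}F_\alpha&&\text{where }\im p_\alpha=\im p_\beta,\\
\Psi^A_\beta&=F^A_\beta-\rho^A_{\gamma\beta}F^A_\gamma&&\text{where }\im p_\beta=\im p_\gamma.
\end{align*}
Thus $\Psi\T^{-1}$ takes the same value on the two sides of each ray. On the
real axis all Jost solutions exist. There $F^A=F^{-T}$, $G^A=G^{-T}$,
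$s^A=s^{-T}$, and $\Psi_\gamma=\sum_j\rho^A_{\gamma j}F_j$. Hence $\Psi=F\T$ on
both sides.
\end{proof}

On the real axis we also have $\Psi^A_\alpha=\sum_j\rho_{\alpha j}F_j^A$. Since
$\Psi^A=F^A\T^{-T}$, this shows that
\begin{equation}\label{Tinv}
\T^{-1}=I+\rho_{\alpha\beta}E_{\alpha\beta}+\rho_{\alpha\gamma}E_{\alpha\gamma}
-\rho^A_{\gamma\beta}E_{\beta\gamma}\qquad\text{on }\R.
\end{equation}

\subsection{Positivity and reflection}

\begin{lemma}\label{poslemma}
We have $\T H^{-1}\T^{*T}=H^{-1}$ on $\Gamma\setminus\Q$. On $\I$, the matrix
$A=JH^{-1}$ is Hermitian, its block with indices $1,2$ is positive definite, and
$A_{33}<0$. All principal minors of $J$ are positive on $\I$.
\end{lemma}
\begin{proof}
Conjugation of $\theta$ reverses the order. The first identity thus follows from
\eqref{Tdef}, \eqref{Tinv}, and Lemma \ref{jostlemma}$(b)$. It gives
$A=\T_-^{-1}H^{-1}\overline{\T}_-^{\,-T}$. Below $\I$ we have $\alpha=3$, so rows
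$1$ and $2$ of $\T_-^{-1}$ vanish in column $3$. The block is positive definite
because $h_1,h_2>0$. Next, $s^{-T}=s^A=H\bar sH^{-1}$ gives
$sH^{-1}\bar s^T=H^{-1}$, whence
\[
A_{33}=\sum_j|\rho_{3j}|^2/h_j=|s_{33}|^{-2}/h_3<0.
\]
Each principal minor of $A$ therefore has the sign of the corresponding minor of
$H^{-1}$.
\end{proof}

We mark with a check the objects attached to the reflected data
$(u_0(-x),-v_0(-x))$. In a component of order $(\alpha,\beta,\gamma)$, let
$\Lambda$ be the diagonal matrix with entries
\[
\Lambda_\alpha=1/s_{\alpha\alpha},\qquad
\Lambda_\beta=s_{\alpha\alpha}/s^A_{\gamma\gamma},\qquad
\Lambda_\gamma=s^A_{\gamma\gamma}.
\]
It is symmetric and satisfies $\Lambda\Lambda^*=I$. Near $\theta_*\in\Q$, these
entries are comparable to $|\theta-\theta_*|$, $1$, and
$|\theta-\theta_*|^{-1}$, respectively.

\begin{lemma}\label{refllemma}
The reflected data satisfy Assumption \ref{generic} and have the same $T$.
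Moreover, $\check J(\theta+\pi)=\Lambda_-^{-1}J\Lambda_+(\theta)$ on $\Gamma$.
\end{lemma}
\begin{proof}
The map $(x,\theta)\mapsto(-x,\theta+\pi)$ preserves the $\vt_j$. Combined with
multiplication by $\diag(1,-1,1)$, it exchanges $F$ with $G$ and $F^A$ with
$G^A$. Hence $\check s_{jj}(\theta+\pi)=s^A_{jj}(\theta)=s_{jj}^*(\theta)$ and
\[
\check\Psi(-x,\theta+\pi)=\diag(1,-1,1)\Psi(x,\theta)\Lambda(\theta).
\]
This gives the assumption and the formula for $\check J$. Finally, $T$ is the
supremum of the times for which $J^\vt-I$ is rapidly decreasing on all rays; see
\eqref{imphase} below. By Lemma \ref{jostlemma}$(c)$, the factors $\Lambda_\pm$
do not affect this property for the off-diagonal entries, and on the rays these
determine the diagonal ones.
\end{proof}

\section{The inverse problem}\label{inversesec}

\subsection{A vanishing lemma}

\begin{lemma}\label{vanishing}
Let $n$ satisfy RH problem \ref{RH} with $(1,1,1)$ replaced by $0$. Then $n=0$.
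This remains true if singularities $O(|\theta-\theta_*|^{-1/4})$ are allowed at
the points $\theta_*\in\Q$.
\end{lemma}
\begin{proof}
By symmetry,
\[
\Phi(\lambda)=\sum_{j:\ \im p_j>0}n_jn_j^*/h_j
\]
is a function of $\lambda\in\C\setminus\R$. The sum runs over $j=1,2$ in the
upper half of $\Sigma$ and over $j=3$ in the lower half. On the rays in $\Sigma$,
the matrix $\T$ acts only on the indices $1,2$. By Lemma \ref{poslemma}, $\Phi$
has no jump there, so it is holomorphic off $\R$. It is $O(\lambda^{-4/3})$ at
infinity and $O(|\lambda\mp\lambda_0|^{-3/4})$ at the branch points
$\pm\lambda_0=\pm1/(12\sqrt3)$. Cauchy's theorem gives
$\int_\R(\Phi_+-\Phi_-)\,d\lambda=0$.

For $|\lambda|>\lambda_0$, only the real root $p$ contributes to the jump, which
equals $|m(p)|^2/h'(p)\ge0$. For $\theta\in\I$, put $\psi_j=n_je^{i\vt_j}$ and
$g=\psi_-$. Then $\psi_+H^{-1}=gA$. Since $A$ is Hermitian,
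\[
\Phi_+-\Phi_-=\sum_{j\le2}(gA)_j\bar g_j-g_3\overline{(gA)_3}
=\sum_{i,j\le2}g_iA_{ij}\bar g_j-A_{33}|g_3|^2.
\]
This form is positive definite by Lemma \ref{poslemma}. Hence $n_-=n_+=0$ on
$\I$, and $n$ vanishes in all four quadrants of $\Sigma$.
\end{proof}

\subsection{Removal of the jumps}\label{removalsubsec}
A smooth function $c$ on a line has an \emph{almost analytic extension}, that
is, a smooth extension whose $\db$-derivative is flat on the line. On $\R$ one
can take Borel's series
\[
\sum_{q\ge0}c^{(q)}(a)\frac{(ib)^q}{q!}\chi_0(b/\epsilon_q)
\qquad\text{at the point }a+ib,
\]
where $\chi_0$ is an even cutoff and $\epsilon_q\to0$ fast enough. This
extension lives in a thin strip over the support of $c$, and it preserves rapid
decrease and symmetry. Two extensions of $c$ differ by a flat function, so they
can be glued by a partition of unity. For unipotent matrices we extend the
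off-diagonal entries.

We also fix an even angular cutoff $\chi$, smooth on $\C\setminus\{0\}$ and
homogeneous of degree zero. It equals $1$ within the angle $\pi/12$ of the real
axis and vanishes beyond the angle $\pi/6$.

\subsubsection*{The rays}
Fix $t_0<T$ and let $0\le t\le t_0$. In a quadrant of $\Sigma$, write
$\theta=\frac\pi2+a+ib$. On the adjacent ray $\T=I+cE_{ij}$ with
$\{i,j\}=\{1,2\}$, and in the quadrant
\begin{equation}\label{imphase}
\im(\vt_i-\vt_j)=x|\sin a\sinh b|-\operatorname{sgn}(a)\,\tfrac t2\cos2a\,|\sinh2b|.
\end{equation}
The function $c$ is also defined on the adjacent real segment. Extend it almost
analytically from the ray. Extend it also from the segment, after multiplying it
there by a cutoff supported in $|a|<\pi/12$. The two extensions differ by a
function flat at the corner, so we may glue them using $\chi(a+ib)$. Further
cutoffs, equal to $1$ near both half-axes, give a function $\tilde c$ supported
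in $|a|\le\min(\pi/12,1/|\sinh b|)$ with
\begin{equation}\label{flat}
|\db\tilde c|\le C_N|ab|^Ne^{-N|b|}\qquad\text{for all }N.
\end{equation}
For $a>0$, we apply this construction to $ce^{i(\vt_i-\vt_j)}|_{(x,t)=(0,t_0)}$,
which is rapidly decreasing, and afterwards divide by the exponential. Set
$R=I+\tilde cE_{ij}$ and extend $R$ by symmetry. On the support of $\tilde c$,
the coefficient of $x$ in \eqref{imphase} is bounded. Hence $R^\vt-I$ is rapidly
decreasing, locally uniformly in $(x,t)\in\R\times[0,t_0]$.

\subsubsection*{The real axis}
By \eqref{Tdef} and \eqref{Tinv}, on both sides of $\pi/2$ and close to it,
\begin{equation}\label{junction}
(\T R^{-1})_+=I+\rho^A_{31}E_{13}+\rho^A_{32}E_{23},\qquad
(\T R^{-1})_-=I-\rho_{31}E_{31}-\rho_{32}E_{32}.
\end{equation}
So $(\T R^{-1})_\pm$ are smooth on $\R$. Let $Z$ consist of their almost analytic
extensions to the upper and lower half-planes. The jump condition for $n$ says
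precisely that $\mu=n((ZR)^\vt)^{-1}$ has no jumps. Holomorphy of $n$ becomes
\[
\db\mu=\mu W,\qquad W=-\big(\db Z\,Z^{-1}+Z\,\db R\,Z^{-1}\big)^\vt.
\]
The sets $p_l(\Sigma)$ tile the $p$-plane. Taking the solid Cauchy transform in
that plane, we see that RH problem \ref{RH} is equivalent to the scalar equation
\begin{equation}\label{inteq}
\mu=1+K\mu,\qquad(K\mu)(p)=\frac1\pi\sum_{l=1}^3\int_\Sigma
(\mu W)_l\,\frac{p_l'(\theta)}{p-p_l(\theta)}\,dA(\theta).
\end{equation}
If $p=\cos\varphi/\sqrt3$ and $\theta_l=\theta+2\pi l/3$, the kernel equals
\begin{equation}\label{kernel}
-\tfrac12\cot\tfrac{\theta_l-\varphi}2-\tfrac12\cot\tfrac{\theta_l+\varphi}2.
\end{equation}
Because $W$ is rapidly decreasing, for any real $p_*$ there is an expansion
$\mu\sim1+\sum_{q\ge1}\mu^{(q)}(p-p_*)^{-q}$ at infinity, with
\begin{equation}\label{moments}
\mu^{(q)}=\frac1\pi\sum_{l=1}^3\int_\Sigma(\mu W)_l\,p_l'\,(p_l-p_*)^{q-1}dA.
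\end{equation}

\begin{proposition}\label{existprop}
RH problem \ref{RH} is uniquely solvable on $\R\times[0,T)$. The solution and
its expansion at infinity are smooth in $(x,t)$. As $x\to+\infty$, the $m_q$ and
their derivatives decay faster than any power of $x$, locally uniformly in $t$.
Moreover, $\re m_1=0$ and
\begin{equation}\label{leftright}
n(x,t,\theta)\Lambda(\theta)=\check n(-x,t,\theta+\pi).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{kernel}, $K$ maps the unit ball of $C(\C\cup\{\infty\})$ to functions
that are uniformly $O(1/p)$ and locally H\"older continuous of exponent $3/4$ in
$\theta$. So $K$ is compact. A solution of $\mu=K\mu$ gives a solution
$\mu(ZR)^\vt$ of the homogeneous RH problem, which vanishes by Lemma
\ref{vanishing}. Thus $I-K$ is invertible. Smoothness follows because $K$ is
smooth in $(x,t)$ and $m$ has the same expansion as $\mu$.

For real $a$ and $b$ we have $\im(p_i-p_j)(a+ib)=(p_i-p_j)'(a)\sinh b$. By
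\eqref{junction}, this is at least $c|b|$ on the support of $Z_{ij}$, $i\ne j$.
Together with the flatness of $\db Z$, \eqref{imphase}, and \eqref{flat}, this
shows that $W$ and its $(x,t)$-derivatives are $O(x^{-N}e^{-N|\im\theta|})$ as
$x\to+\infty$. The decay now follows from \eqref{inteq} and \eqref{moments}.

By Lemma \ref{poslemma}, the full sum $\sum_jn_jn_j^*/h_j$ has no jumps, so it
is an entire function of $\lambda$. Since $\sum_j1/h_j=0$ and
$\sum_j1/(p_jh_j)=1/\lambda$, it equals $2\re m_1/\lambda+O(\lambda^{-4/3})$.
Hence $\re m_1=0$.

By Lemma \ref{refllemma}, the two sides of \eqref{leftright} have the same jumps
and normalization. At $\theta_*\in\Q$ we have $\mu_\alpha=\mu_\gamma$ and
$\vt_\alpha=\vt_\gamma$, so \eqref{atQ} gives $n_\gamma=\mu_\gamma-\mu_\alpha=0$.
By H\"older continuity, $n\Lambda=O(|\theta-\theta_*|^{-1/4})$. Lemma
\ref{vanishing} therefore applies to the difference of the two sides.
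\end{proof}

\section{Solution of the initial value problem}\label{ivpsec}
We now prove Theorem \ref{ivpth}.

\subsection{Existence}
Put $u=-6i\partial_xm_1$ and $v=-6i\partial_tm_1$. By Proposition
\ref{existprop}, these functions are smooth and real and decay rapidly at
$+\infty$. By \eqref{leftright}, $m_1(x,t)+\check m_1(-x,t)$ is constant, so they
also decay rapidly at $-\infty$.

Let $\psi=me^{i(px+\sqrt3p^2t)}$. With the exponential removed,
$(\partial_t-\mathcal B)\psi$ and $(L-h(p))\psi$ are
\begin{gather}
m_t-2\sqrt3\,pm_x+i\sqrt3\,m_{xx}+\tfrac i{\sqrt3}um,\label{tpart}\\
\big(3p^2D+3pD^2+h(D)\big)m-\tfrac u2(D+p)m
+\big(\tfrac{iu_x}4-\tfrac v{4\sqrt3}\big)m.\label{xpart}
\end{gather}
Both satisfy the jump condition, because the jump of $\psi$ does not depend on
$(x,t)$ and $h(p_j)$ does not depend on $j$. By the choice of $u$, \eqref{tpart}
is $O(1/p)$, so it vanishes by Lemma \ref{vanishing}. Its coefficient of $1/p$
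gives
\begin{equation}\label{m2}
\partial_x\big(m_2-\tfrac12m_1^2\big)=\frac{iv}{12\sqrt3}-\frac{u_x}{12}.
\end{equation}
Integrating the real part from $+\infty$ proves the second formula in
\eqref{recover}. The coefficients of $p$ and $1$ in \eqref{xpart} vanish by the
choice of $u$ and by \eqref{m2}. Hence \eqref{xpart} vanishes as well.

The ordinary differential operator $L_t-[\mathcal B,L]$ thus annihilates $\psi$
for every $p$. It is therefore zero, which is \eqref{system}. At $t=0$,
Proposition \ref{directprop} shows that $\psi$ is also an eigenfunction of the
operator $L$ built from $(u_0,v_0)$. The two operators then coincide, so the
initial data are attained.

\subsection{Uniqueness}
Let $\tilde u$ be any Schwartz solution with the same data. Setting
\[
\tilde v=v_0+\int_0^t(\tilde u+\tilde u^2+\tilde u_{xx})_x\,dt'
\]
gives a Schwartz solution of \eqref{system}. Let $\psi$ be the first component
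of its Jost solution $F_j$ or $G_j$, multiplied by $e^{i\sqrt3p_j^2t}$. Then
$\psi_t-\mathcal B\psi$ solves the same eigenvalue equation with zero normalizing
limit, so it vanishes. Likewise, $e^{-i\sqrt3p_i^2t}G^A_i$ obeys the adjoint time
evolution. The pairing of two such solutions is constant, which means that
\[
s_{ij}(t)=e^{i\sqrt3(p_i^2-p_j^2)t}s_{ij}(0).
\]
In particular, Assumption \ref{generic} persists, and Proposition
\ref{directprop} applied at time $t$ produces a solution of RH problem \ref{RH}
at $(x,t)$. By Lemma \ref{vanishing}, it equals $n$. The operators $L$ for
$(\tilde u,\tilde v)$ and $(u,v)$ thus have the same eigenfunctions, and
$\tilde u=u$. \qed

\section{Asymptotics: Overview}\label{overviewsec}
From now on Assumption \ref{stable} holds, and $\sigma=x+t$ is the large
parameter. A term is \emph{negligible} if it is
$O(\sigma^{-N}e^{-N|\im\theta|})$ for every $N$. All estimates are uniform in
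each of the cases $(a)$--$(c)$ of Theorem \ref{asympth}. We modify the
construction of Section \ref{removalsubsec} so that $W$ is negligible away from
the critical points.

\subsection{Analysis of the phase functions}
With $g(\theta)=x\sin\theta-\frac t2\sin2\theta$, we have
\[
\vt_2-\vt_1=g(\theta),\qquad\vt_3-\vt_2=g(\theta+\tfrac{2\pi}3),\qquad
\vt_1-\vt_3=g(\theta-\tfrac{2\pi}3),
\]
and $g'=-2t(\cos\theta-c_+)(\cos\theta-c_-)$. This gives \eqref{table}. In cases
$(a)$ and $(c)$, the critical points stay apart from each other and from the
ends of $\I$, and $\kappa\asymp\sigma$. Only the critical point with
$(i,j)=(3,1)$ can lie to the left of $\pi/2$.

In case $(b)$ we use the phase order $(2,1,3)$ of $\zeta=1$ on all of $\I$, and
the only critical point is $\theta_0=2\pi/3$. In all cases $z=\theta-\theta_0$,
and $U$ is a disk of small fixed radius centered at $\theta_0$.

\subsection{Transformations of the RH problem}
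By Assumption \ref{stable} and Lemma \ref{jostlemma}, the coefficients
$\rho_{12}$ and $\rho^A_{12}$ vanish on the two rays in $\Sigma$ and are flat at
$\pi/2$. We may therefore take $R=I$ in the right half of $\Sigma$. In the left
half, \eqref{imphase} and \eqref{flat} show that $(\db R)^\vt$ is negligible.

The vector $n(R^\vt)^{-1}$ jumps only across $\R$. By \eqref{junction}, its jump
$R_-JR_+^{-1}$ is smooth. Gaussian elimination gives
\begin{equation}\label{gauss}
R_-JR_+^{-1}=Z_-^{-1}d\,Z_+,
\end{equation}
where $Z_+$ and $Z_-$ are unipotent, and upper and lower triangular,
respectively, in the phase order. The factors $R_\pm$ only add multiples of row
or column $2$ to row or column $1$. They do so to the left of $\pi/2$, where $2$
precedes $1$. They therefore change neither $d$ nor the matrices $B$ at the
critical points. For a given order, the factors in \eqref{gauss} are independent
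of $(x,t)$.

Near $\pi/3$, and in case $(a)$ also near $2\pi/3$, we have $Z_\pm=\T_\pm$ and
$d=I$. In case $(c)$, the phase order near $2\pi/3$ is the reverse of the order
above $\I$. Writing $\check\T$ for $\check\T(\theta+\pi)$, Lemma \ref{refllemma}
gives
\begin{equation}\label{endpoint}
Z_\pm=\Lambda_\pm\check\T_\pm\Lambda_\pm^{-1},\qquad
d=\Lambda_-\Lambda_+^{-1}\qquad\text{near }2\pi/3.
\end{equation}

\begin{lemma}\label{deltalemma}
The symmetric matrix $\Delta=\diag(\delta(p_1),\delta(p_2),\delta(p_3))$
satisfies $\Delta_+=\Delta_-d$ and $\Delta\Delta^*=I$. The matrices
$\Delta^{\pm1}$ are uniformly bounded on $\Sigma$, except near $2\pi/3$ in case
$(c)$. There $(\Delta\Lambda)^{\pm1}$ are holomorphic and uniformly bounded.
\end{lemma}
\begin{proof}
The identities follow from \eqref{deltadef}, since $\ln d_l$ is real. In each
half-plane, $2\ln|\delta|$ is the Poisson integral of the function equal to
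$\pm\ln d_l$ on $p_l(\I)$. This function is bounded, apart from the logarithmic
singularities given by \eqref{endpoint}. Hence $\Delta^{\pm1}$ are bounded away
from these singularities and grow at most like a power at them. Near $2\pi/3$,
the product $\Delta\Lambda$ has no jump, so it is meromorphic. Its entries have
modulus one on $\R$, because $(\Delta\Lambda)(\Delta\Lambda)^*=I$. They therefore
have neither a zero nor a pole. The bounds are uniform because a change of
$\zeta$ multiplies $d$ by a uniformly bounded factor with bounded inverse.
\end{proof}

We extend $Z_+$ upwards and $Z_-$ downwards to a symmetric matrix $Z$, equal to
$I$ outside a thin strip around $\R$. The extension is glued from the following
pieces by a partition of unity in $\re\theta$.
\begin{enumerate}[$(i)$]
\item Away from the points treated below, we extend almost analytically.
\item Near $2\pi/3$ in case $(c)$, we extend $\check\T_\pm$ almost analytically
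and put $Z=\Lambda\check\T\Lambda^{-1}$.
\item Near $2\pi/3$ in case $(b)$, we put $Z=I+\chi(z)(\tilde Z-I)$ for
$\re z<0$, where $\tilde Z$ is the almost analytic extension. Symmetry defines
$Z$ for $\re z>0$.
\item Near a critical point in cases $(a)$ and $(c)$, block elimination gives
$Z_\pm=Z_\pm^BZ_\pm^\circ$. Here $Z_\pm^B$ are the triangular factors of the
block $B(\theta)$ of $R_-JR_+^{-1}$. The matrices $Z^\circ_\pm$ are smooth across
$\theta_0$ and equal the identity on that block. We extend both factors almost
analytically and multiply the off-diagonal entry of $Z^B$ by $\chi(\xi)$. The
conformal coordinate $\xi=\sqrt\kappa\,z(1+O(z))$ is defined by
\begin{equation}\label{xi}
\vt_i-\vt_j=(\vt_i-\vt_j)(\theta_0)+\xi^2/2.
\end{equation}
\end{enumerate}
Now set
\[
\mu=n\big((ZR)^\vt\big)^{-1}\Delta^{-1},\qquad
W=-\Delta\big(\db Z\,Z^{-1}+Z\,\db R\,Z^{-1}\big)^\vt\Delta^{-1}.
\]
By \eqref{gauss}, $\mu$ has no jumps, and $\db\mu=\mu W$ away from finitely many
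points. For each $(x,t)$, the function $\mu$ is bounded. In region $(ii)$ this
follows from \eqref{leftright} and Lemma \ref{deltalemma}, since there
$\mu=\check n(\check\T^\vt)^{-1}(\Delta\Lambda)^{-1}$. Hence \eqref{inteq} and
\eqref{moments} hold. At infinity, $m$ and $\mu\delta$ have the same expansion,
and $\ln\delta$ has imaginary coefficients. Since $\re m_1=0$, \eqref{recover}
gives, for any real $p_*$,
\begin{equation}\label{umu}
u=-12\re\big(\mu^{(2)}-\tfrac12(\mu^{(1)})^2\big).
\end{equation}

\subsection{Localization}
By the choice of order, the exponential attached to an off-diagonal entry of $Z$
is, on the support of that entry, at most
\[
e^{-c\sigma|\im\theta|},\qquad e^{-c\sigma|z||\im z|},\qquad\text{or}\qquad
e^{-ct|z|^2|\im z|+Ct^{1/3}|\im z|}.
\]
These bounds apply away from the critical points, in region $(iv)$, and in
region $(iii)$, respectively. Each is $O(e^{-c\sigma|\im\theta|^3})$. Thus
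$Z^\vt$ is bounded, and every term of $W$ with a factor flat on $\R$ is
negligible. In region $(ii)$ we apply this with $\check\T$ and $\Delta\Lambda$
in place of $Z$ and $\Delta$. We conclude that, \emph{up to a negligible error,
$W$ consists of the terms in the disks $U$ in which $\db$ falls on $\chi$.}

To compare $\mu$ with a model solution, we use the following inequality. Let $E$
be a bounded row vector, continuous on $\bar U\setminus\{\theta_0\}$, with
$\db E\in L^4(U)$. Applying the maximum principle to $E$ minus the solid Cauchy
transform of $\db E$, we get
\begin{equation}\label{maxpr}
\sup_U|E-(1,1)|\le\sup_{\partial U}|E-(1,1)|
+\frac2\pi\sup_{\theta'\in U}\int_U\frac{|\db E(\theta)|}{|\theta-\theta'|}\,dA(\theta).
\end{equation}

\section{Asymptotics: Sector III}\label{IIIsec}
Let $p_*=-1/(2\sqrt3)$, $\tau=(3t/2)^{1/3}$, and $\xi=\tau z/2$. The symmetry
$z\mapsto-z$ exchanges the indices $1$ and $3$, and
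\begin{gather*}
p_1-p_*=z/2+O(z^2),\qquad p_2'=O(z),\\
\vt_1-\vt_3=2\big(y\xi+\tfrac43\xi^3\big)+O\big(t^{1/3}|z|^3+t|z|^5\big).
\end{gather*}

\subsection{Local parametrix}
Let $z<0$. By \eqref{Tdef}, \eqref{Tinv}, and \eqref{atQ}, at $z=0$ we have
\[
J_{11}=J_{22}=J_{31}=1,\qquad J_{13}=-1,\qquad J_{21}=J_{23}=0.
\]
Elimination in the order $(2,1,3)$ gives $d=I+O(z)$ and
\begin{align*}
Z_+&=I-(1+O(z))E_{13}+O(z)E_{21}+O(z)E_{23},\\
Z_-&=I-(1+O(z))E_{31}+O(1)E_{12}+O(1)E_{32}.
\end{align*}
The density of the Cauchy integral $\ln\delta$ is thus Lipschitz near $p_*$ and
vanishes there. Consequently $\Delta_1/\Delta_3=1+O(|z\ln|z||)$.

Let $X(\xi)$ be the Hastings--McLeod model solution of Proposition
\ref{models}$(b)$, acting on the indices $1,3$. Write $\db X=XW_0$ in the
variable $\theta$. Let $W^{13}$ be the block of $W$ with indices $1,3$. At
$\zeta=1$, the phases $\vt_2-\vt_1$ and $\vt_2-\vt_3$ have nondegenerate critical
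points at $z=0$, and changing $x$ changes their imaginary parts by
$O(t^{1/3}|z|)$. Since $\db\chi=O(1/|z|)$, we obtain on $U$, up to negligible
terms, $W_{22}=0$ and
\begin{equation}\label{WIII}
\begin{aligned}
|W_0|&\le C|z|^{-1}e^{-ct|z|^3},&|W^{13}-W_0|&\le C|\ln|z||\,e^{-ct|z|^3},\\
|W_{12}|+|W_{32}|&\le C|z|^{-1}e^{-ct|z|^2},&|W_{21}|+|W_{23}|&\le Ce^{-ct|z|^2}.
\end{aligned}
\end{equation}
The entries $W_{12}$ and $W_{32}$ are the ones that lead to the error function
in \cite{CL}. They act directly only on $\mu_2$, and $\mu_2$ acts back only
through the small entries $W_{21}$ and $W_{23}$.

\begin{lemma}\label{IIIlemma}
For large $t$, the function $\mu$ is uniformly bounded outside $p_2(U)$. On $U$,
\[
\mu_2=O(|\ln|z||),\qquad(\mu_1,\mu_3)=(1,1)X+O(t^{-1/3}\ln t).
\]
\end{lemma}
\begin{proof}
Let $M_1$ be the supremum of $|\mu|$ outside $p_2(U)$, let
$M_2=\sup_U|\mu_2|/|\ln|z||$, and let $M_0=1+M_1+M_2<\infty$. By \eqref{inteq},
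\eqref{kernel}, and \eqref{WIII}, we have $\mu=1+O(M_0t^{-1/3})$ outside
$p_1(U)\cup p_2(U)$. Hence $E=(\mu_1,\mu_3)X^{-1}$ equals $(1,1)+O(M_0t^{-1/3})$
on $\partial U$. Furthermore,
\[
\db E=\big[(\mu_1,\mu_3)(W^{13}-W_0)+\mu_2(W_{21},W_{23})\big]X^{-1}.
\]
Now \eqref{maxpr} and \eqref{WIII} give $E=(1,1)+O(M_0t^{-1/3}\ln t)$ on $U$.
Thus $M_1\le C+CM_0t^{-1/3}\ln t$.

Next evaluate \eqref{inteq} at $p=p_2(\theta)$, $\theta\in U$. The terms $l=1,3$
are $O(M_0t^{-1/3})$. Up to an error of the same size, the term $l=2$ is at most
\[
CM_1\int_{|z'|<1}\Big(\frac1{|z'-z|}+\frac1{|z'+z|}\Big)\frac{dA(z')}{|z'|}
\le CM_1|\ln|z||.
\]
Thus $M_2\le C(1+M_1)+CM_0t^{-1/3}$. Together the two inequalities give
$M_0\le C$ for large $t$.
\end{proof}

\subsection{Asymptotics of $u$}
We evaluate \eqref{moments} for $q=1,2$. The term $l=2$ is $O(t^{-1})$, because
the factor $p_2'=O(z)$ cancels the singularity of $W_{12}$ and $W_{32}$. The
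entries $W_{21}$ and $W_{23}$ contribute $O(t^{-1}\ln t)$. By symmetry, the terms
$l=1,3$ combine to the integral of the term $l=1$ over the full disk. Lemma
\ref{IIIlemma}, \eqref{WIII}, and \eqref{modelmoments} give
\begin{align*}
\mu^{(q)}&=\frac1{2\pi}\int_U\big((1,1)XW_0\big)_1\Big(\frac z2\Big)^{q-1}dA
+O\big(t^{-(q+1)/3}\ln t\big)\\
&=\tau^{-q}w_q+O\big(t^{-(q+1)/3}\ln t\big),\qquad w_q:=(X_q)_{11}+(X_q)_{21}.
\end{align*}
By \eqref{umu} and \eqref{HMidentity},
\[
u=3\tau^{-2}\big(u_\HM'-u_\HM^2\big)+O(t^{-1}\ln t).
\]
This is Theorem \ref{asympth}$(b)$, for both signs of $x-t$. \qed

\section{Asymptotics: Sectors I, II, IV, and V}\label{oscsec}

\subsection{Local parametrix}
Fix a critical point with indices $(i,j)$, and let $\xi$ be given by \eqref{xi}.
The factorization of $B$ is
\[
\begin{array}{c|c|c|c|c}
&d_i&d_j&Z^B_+-I&Z^B_--I\\\hline
z>0&B_{ii}&\det B/B_{ii}&(B_{ij}/B_{ii})E_{ij}&-(B_{ji}/B_{ii})E_{ji}\\
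z<0&\det B/B_{jj}&B_{jj}&(B_{ji}/B_{jj})E_{ji}&-(B_{ij}/B_{jj})E_{ij}
\end{array}
\]
Thus $\ln d_i$ and $\ln d_j$ are Lipschitz apart from jumps of size $2\pi\nu$
and $-2\pi\nu$ at $\theta_0$. Subtract the corresponding step functions in the
Cauchy integral \eqref{deltadef}, and use $|\Delta_\pm|=d^{\pm1/2}$. For
$\pm\im z>0$, this gives
\[
\frac{\Delta_i}{\Delta_j}=\Big(\frac{B_{ii}}{\sqrt{\det B}}(\theta_0)\Big)^{\pm1}
e^{i(\eta-\nu\ln\kappa)}\xi^{2i\nu}\big(1+O(|z\ln|z||)\big).
\]
If we drop the last factor and freeze $B$ at $\theta_0$, then
$\Delta(Z^B)^\vt\Delta^{-1}$ becomes the matrix $Z_0$ of Proposition
\ref{models}$(a)$ on the indices $i,j$. Its parameters are
\[
a=\frac{B_{ij}e^{i\phi}}{\sqrt{\det B}},\qquad
b=\frac{B_{ji}e^{-i\phi}}{\sqrt{\det B}},\qquad
\phi=(\vt_i-\vt_j)(\theta_0)+\eta-\nu\ln\kappa,
\]
and they satisfy $1+ab=e^{2\pi\nu}$. The matrix $B\diag(h_i,h_j)^{-1}$ is a block
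or a Schur complement of $A$, so it is Hermitian by Lemma \ref{poslemma}. Since
$p_l'=\lambda'/h_l$, this means that
\begin{equation}\label{ab}
ap_j'=\bar b\,p_i'\qquad\text{at }\theta_0.
\end{equation}

Let $X(\xi)$ be the model solution, and write $\db X=XW_0$ in the variable
$\theta$. Let $\varepsilon=\varepsilon(\zeta)$ be the largest modulus at
$\theta_0$ of $B_{ij}$, $B_{ji}$, and their derivatives up to order $2N$. It is
bounded. In case $(a)$, these entries are flat at $\pi/2$, because they equal
$-\rho_{12}$ and $-\rho^A_{12}$ to the right of $\pi/2$. Since
$\theta_0-\pi/2=O(1/\zeta)$, it follows that $\varepsilon$ decays faster than any
power of $\zeta$.

Up to negligible terms, $W$ has only the entries $ij$ and $ji$ on $U$, and
Taylor's formula gives
\begin{equation}\label{Wosc}
|W_0|\le C\varepsilon|z|^{-1}e^{-c\sigma|z|^2},\qquad
|W-W_0|\le C(\varepsilon+|z|^{2N})|\ln|z||\,e^{-c\sigma|z|^2}.
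\end{equation}
Let $M_0=1+\sup|\mu|<\infty$. By \eqref{inteq}, $\mu=1+O(M_0\sigma^{-1/2})$
outside the sets $p_i(U)\cup p_j(U)$ belonging to the critical points. Apply
\eqref{maxpr} to $E=(\mu_i,\mu_j)X^{-1}$, for which
$\db E=(\mu_i,\mu_j)(W-W_0)X^{-1}$. We get
\begin{equation}\label{muosc}
(\mu_i,\mu_j)=(1,1)X+O(M_0\sigma^{-1/2}\ln\sigma)\qquad\text{on }U.
\end{equation}
Hence $M_0\le C+CM_0\sigma^{-1/2}\ln\sigma$, and $M_0\le C$ for large $\sigma$.

\subsection{Asymptotics of $u$}
Insert \eqref{Wosc} and \eqref{muosc} into \eqref{moments} with $p_*=0$. Change
the variable to $\xi$ and freeze $p_l$, $p_l'$, and $\xi'$ at $\theta_0$. Each
step costs $O(\mathcal E)$, where
$\mathcal E=\sigma^{-N}+\sum_{\theta_0}\varepsilon\sigma^{-1}\ln\sigma$. By
\eqref{modelmoments},
\[
\mu^{(q)}=\sum_{\theta_0}\big(c_ip_i^{q-1}+c_jp_j^{q-1}\big)+O(\mathcal E),\qquad
c_i=\frac{(X_1)_{21}p_i'}{\sqrt\kappa},\quad c_j=\frac{(X_1)_{12}p_j'}{\sqrt\kappa}.
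\]
By \eqref{X1} and \eqref{ab}, $c_i=-\bar c_j$. Since $p_j'>0$ and
$|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, we also have
\[
|c_j|^2=\frac{|\nu p_i'p_j'|}\kappa,\qquad
\arg c_j=\phi+\arg B_{ij}+\arg\Gamma(1+i\nu)+\frac{3\pi}4.
\]
As $c_j=O(\varepsilon\sigma^{-1/2})$, we have $(\mu^{(1)})^2=O(\mathcal E)$.
Formula \eqref{umu} now yields
\[
u=\sum_{\theta_0}12(p_i-p_j)\re c_j+O(\mathcal E)
=\sum_{\theta_0}u_{\theta_0}+O(\mathcal E).
\]
In case $(a)$ we have $\sigma\asymp x$ and take $C_N=\varepsilon$. In case $(c)$
we have $\sigma\asymp t$. This completes the proof of Theorem \ref{asympth}. \qed

\appendix

\section{Model problems}\label{modelapp}
Let $Z_0$ be one of the $2\times2$ matrices below, and let $W_0=-\db Z_0$. A
\emph{model solution} is a bounded matrix $X(\xi)$ with $\det X=1$, continuous
for $\xi\ne0$, such that $\db X=XW_0$ and
$X=I+X_1/\xi+X_2/\xi^2+O(\xi^{-3})$ at infinity. The Cauchy--Pompeiu formula
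gives
\begin{equation}\label{modelmoments}
X_q=\frac1\pi\int_\C XW_0\,\xi^{q-1}dA(\xi).
\end{equation}
In the literature, $\chi$ is replaced by the indicator function of a double
sector, which gives an RH problem on four rays. If $X^\sharp$ and $Z_0^\sharp$
are the corresponding matrices, then $X=X^\sharp Z_0^\sharp Z_0^{-1}$ is a model
solution with the same expansion. Up to constant conjugations, the following are
the standard parabolic cylinder model \cite{Its,DZ,BJM} and the standard
Hastings--McLeod model \cite{DZ2,FIKN}.

\begin{proposition}\label{models}
\begin{enumerate}[$(a)$]
\item Let $b$ be a nonzero real multiple of $\bar a$, and let $1+ab=e^{2\pi\nu}$
with $\nu\in\R$. Put $\mathsf e=\xi^{2i\nu}e^{i\xi^2/2}$, where $|\arg\xi|<\pi$.
In the first to fourth quadrants, let $Z_0-I$ be $\chi(\xi)$ times
\[
a\,\mathsf eE_{12},\qquad\frac{b\,\mathsf e^{-1}}{1+ab}E_{21},\qquad
-\frac{a\,\mathsf e}{1+ab}E_{12},\qquad-b\,\mathsf e^{-1}E_{21},
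\]
respectively. A model solution exists, with bounds locally uniform in
$(a,b,\nu)$, and
\begin{equation}\label{X1}
X_1=\frac{e^{-\pi\nu/2}}{\sqrt{2\pi}}
\begin{pmatrix}0&ae^{3\pi i/4}\Gamma(1+i\nu)\\be^{\pi i/4}\Gamma(1-i\nu)&0\end{pmatrix}.
\end{equation}
\item Let $y\in\R$ and $\mathsf e=e^{2i(y\xi+4\xi^3/3)}$. Put
$Z_0=I-\chi\mathsf eE_{12}$ in the upper half-plane and
$Z_0=I-\chi\mathsf e^{-1}E_{21}$ in the lower. A model solution exists, with
bounds locally uniform in $y$, and $(X_1)_{21}=\frac i2u_\HM(y)$. The map
$\xi\mapsto-\xi$ exchanges its two indices, and its expansion at infinity
satisfies
\[
\partial_yX=i\xi\,[E_{11}-E_{22},X]-u_\HM(E_{12}+E_{21})X.
\]
\end{enumerate}
\end{proposition}

In $(b)$, write $f=(X_1)_{11}$ and $g=(X_1)_{21}$. Symmetry and $\det X=1$ give
$(X_2)_{11}=(f^2-g^2)/2$. The coefficient of $1/\xi$ in the last equation gives
$(X_2)_{21}=fg-u_\HM'/4$. Hence the sums $w_q=(X_q)_{11}+(X_q)_{21}$ satisfy
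\begin{equation}\label{HMidentity}
w_2-\tfrac12w_1^2=-g^2-\tfrac14u_\HM'=\tfrac14\big(u_\HM^2-u_\HM'\big).
\end{equation}

\section{Comparison with the formulas of Charlier and Lenells}\label{compapp}
We check that \eqref{wave} agrees with the waves in \cite[Theorem 2.14]{CL}. We
use the notation of that theorem, including $\omega=e^{2\pi i/3}$ and
$\tilde r=h_1/h_2$.

By \eqref{Tdef} and \eqref{Tinv}, $B_{12}=-\rho_{12}$ and
$B_{32}=\rho_{32}-\rho_{12}\rho_{31}$. Also, $J_{22}B_{31}=-(J^{-1})_{31}$ equals
$-\rho^A_{13}$ for $\theta>\pi/2$ and $\rho_{31}$ for $\theta<\pi/2$. This gives
the following table, in which $B_{ij}$ is listed up to a positive factor.
\[
\begin{array}{c|c|c|c|c|c}
\text{Sector}&e^{i\theta_0}&-\nu&B_{ij}&p_i-p_j&3|p_i'p_j'|\\\hline
\text{I, II}&k_1&\nu(k_1)&-\overline{r_2(k_1)}&-\im k_1&-(1+2\cos2\theta_0)/4\\
\text{IV}&\omega k_4&\hat\nu_1(k_4)&\bar q_3&-\im k_4&\sin^2\theta_0/|\tilde r(1/k_4)|\\
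\text{V}&\omega k_4&\nu_1(\omega^2k_4)&\tilde q_1&-\im k_4&\sin^2\theta_0/|\tilde r(1/k_4)|\\
\text{IV, V}&\omega^2k_2&\hat\nu_2(k_2)&q_6-q_2q_5&\im k_2&\sin^2\theta_0\,|\tilde r(1/k_2)|
\end{array}
\]
At the three critical points, $\kappa/t$ equals $|z_\star|^2$, $|z_{1,\star}|^2$,
and $|z_{2,\star}|^2$, respectively. Moreover,
$\arg\Gamma(1+i\nu)=\frac\pi2\operatorname{sgn}\nu-\arg\Gamma(-i\nu)$. So
\eqref{wave} has the form $-At^{-1/2}\cos(\pi-\alpha)$, with the amplitudes $A$
and phases $\alpha$ of \cite{CL}, provided that $\nu\ln\kappa-\eta$ is the
argument of the corresponding constant $d_0$, $d_{j,0}$, or $\tilde d_{j,0}$.

To verify this last point, let
$f_l(k)=\exp\big(\frac1{2\pi i}\int\frac{\ln d_l}{s-k}\,ds\big)$, where $s$ runs
over $e^{i\I}$. Factoring $p_l(s)-p_j(k)$ in \eqref{deltadef} and using
$d_1d_2d_3=1$, we find
\[
\Delta_j(k)=\prod_{l=1}^3f_l(\omega^{j-l}k)\,f_l(\omega^{-j-l}/k).
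\]
In Sectors I and II, $f_1=1/f_2$ and $f_3=1$, so that
\[
\frac{\Delta_2}{\Delta_1}=
\frac{f_2(k)^2f_2(\frac1{\omega k})f_2(\frac1{\omega^2k})}
{f_2(\frac1k)^2f_2(\omega k)f_2(\omega^2k)}.
\]
In terms of the functions of \cite[Section 9]{CL}, Sectors IV and V give
\[
\begin{array}{c|c|c|c}
&(f_1,f_2,f_3)&\Delta_1/\Delta_3&\Delta_2/\Delta_3\\\hline
\text{IV}&\big(\frac{\delta_1}{\delta_3\delta_4},\frac{\delta_2\delta_4}{\delta_1\delta_5},\frac{\delta_3\delta_5}{\delta_2}\big)
&\delta_1\delta_2\delta_3^{-2}\mathcal D_1&\delta_2^2\delta_3^{-1}\delta_4\delta_5^{-2}\mathcal D_2\\[3pt]
\text{V}&\big(\frac1{\delta_1\delta_3\delta_4},\frac{\delta_2\delta_4}{\delta_5},\frac{\delta_1\delta_3\delta_5}{\delta_2}\big)
&\delta_1^{-2}\tilde{\mathcal D}_1&\delta_2^2\delta_3^{-1}\delta_4\delta_5^{-2}\tilde{\mathcal D}_2
\end{array}
\]
By definition, $\nu\ln\kappa-\eta$ is the limit of
$\arg(\Delta_j/\Delta_i)+2\nu\ln(\sqrt\kappa\,|k-e^{i\theta_0}|)$. Integrate by
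parts once in $f_2$, or in the factors $\delta_l$ displayed in the last two
columns. The boundary term at $e^{i\theta_0}$ cancels the singular logarithm. In
Sectors I and II, what remains is the formula for $\arg d_0$. In Sectors IV and
V, the remaining integrals are the $\chi_l$ and $\tilde\chi_l$ of \cite{CL}, and
together with the other boundary terms they give $\arg d_{j,0}$ and
$\arg\tilde d_{j,0}$. The branches of the logarithms affect only the moduli of
these constants.

\end{document}
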